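\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\def\expe{{\rm e}}
\def\iunit{{\rm i}}
\def\intd{{\rm d}}
\def\bigO{{\mathcal O}}
\def\qhat{{\hat{q}}}
\def\qpr#1#2#3{\left(#1;#2\right)_{#3}}
\def\Eq#1{{\rm E}_q\left(#1\right)}
\def\Thetaq#1{\theta_q\left(#1\right)}
\def\Pq#1{\mathcal{P}_q\left(#1\right)}
\def\dPq#1{\mathcal{P}'_q\left(#1\right)}
\def\LqK#1{\mathcal{L}_{q,#1}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}

\title[Differences of the $q$-Laplace Transforms]{Differences of the $q$-Laplace Transforms:
arbitrary singularities and arbitrary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

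\begin{document}
\begin{abstract}
A power series whose coefficients grow like $q^{-\binom n2}$, $0<q<1$, can be resummed with a Gaussian kernel,
with a theta kernel, or along a $q$-spiral. Meikle and Olde Daalhuis evaluated the differences between these
resummations when the Stokes phenomenon switches on one Gaussian times an entire function of restricted growth,
and later for three-term equations of rank one.

We remove all hypotheses on the Stokes phenomenon. The theta and the discrete resummations are universal weighted
means of the branches of the Gaussian one, and this gives the differences for every $q$-Borel summable series.
The earlier formulas hold if and only if the factor multiplying the Gaussian is one-valued. We also find the exact
size of the difference of the two continuous resummations. It vanishes only for convergent series.

For linear $q$-difference systems with any number of slopes, we express the difference between the Gaussian multisum
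and the canonical discrete sum through finitely many Stokes multipliers and explicit universal $q$-periodic functions.
The method also proves, for all formal solutions of linear $q$-difference equations, the conjecture of Dreyfus and
Zhang that Gaussian multisummation respects products.
\end{abstract}

\maketitle

\section{Introduction and Summary}
For a Borel summable series of Gevrey order 1 there is no doubt about what the sum should be: in a sector of opening
larger than $\pi$, only one function has the series as its Gevrey asymptotic expansion. The formal solutions of
$q$-difference equations, with $0<q<1$, diverge much faster. In the simplest case they are of the form
$\hat w(z)=\sum_n a_nq^{-\binom n2}z^n$, where the $q$-Borel transform $B(t)=\sum_na_nt^n$ converges near $t=0$.
There are then several ways to return to the $z$-plane. With
\begin{equation}
 \Eq{\tau}=\exp\left(\frac{\ln^2(\tau/\sqrt q)}{2\ln q}\right),\qquad
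 \Thetaq{\tau}=\sum_{n=-\infty}^\infty q^{\binom n2}\tau^n,
\end{equation}
$h=-\ln q$ and $C_q=1/\sqrt{2\pi h}$, the three standard $q$-Laplace transforms \cite{Z99,Z00,Z02} are
\begin{equation}\label{transforms}
\begin{gathered}
 (\LqK{E}B)(z)=C_q\int_0^\infty B(t)\Eq{\frac tz}\frac{\intd t}t,\qquad
 (\LqK{\theta}B)(z)=\frac1h\int_0^\infty\frac{B(t)}{\Thetaq{t/z}}\frac{\intd t}t,\\
 (\LqK{\lambda}B)(z)=\sum_{n=-\infty}^\infty\frac{B(q^n\lambda)}{\Thetaq{q^n\lambda/z}}.
\end{gathered}
\end{equation}
Each sends $t^n$ to $q^{-\binom n2}z^n$, $n\in\mathbb Z$. Cutting the second integral at the points $q^n$ gives the
relation of Di Vizio and Zhang \cite{DVZ},
\begin{equation}\label{mean}
 (\LqK{\theta}B)(z)=\frac1h\int_q^1(\LqK{\lambda}B)(z)\frac{\intd\lambda}\lambda,\qquad |\arg z|<\pi.
\end{equation}

For the $q$-Euler series, the difference $\LqK\theta-\LqK\lambda$ is computed in \cite{DVZ}. For that series the
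difference $\LqK E-\LqK\lambda$ amounts to Mordell's evaluation of his integral \cite{Mordell}; see also
\cite{Zwegers}, \cite{ZLZ} and \cite[\S7.4]{RSZ}. A whole class of series was treated by Meikle and Olde Daalhuis
\cite{MO1}. To state their result, we write the jump of the Gaussian resummation as
\begin{equation}\label{Delta}
 \Delta(z)=(\LqK EB)(z\expe^{2\pi\iunit})-(\LqK EB)(z)=-2\pi\iunit C_qS(z)\Eq{z\expe^{\pi\iunit}},
\end{equation}
which defines $S$. In \cite[Theorem 3.1]{MO1} it is assumed that $S$ is entire, that
$|S(t)|\le M\qpr{-c|t|}{q}{\infty}$ with $0<c<1$, and that $\LqK\theta B$ has the corresponding connection formula with
the same $S$. The conclusion is
\begin{equation}\label{MO}
\begin{split}
 (\LqK\theta B)(z)-(\LqK EB)(z)&=\frac{S(z)}{\Thetaq{-z}}P_q^{(c)}(z),\\
 (\LqK\theta B)(z)-(\LqK\lambda B)(z)&=\frac{S(z)}{\Thetaq{-z}}P_q^{(d)}(z;\lambda),
\end{split}
\end{equation}
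with two $q$-periodic functions, recalled in \eqref{Pcd}, that do not depend on $B$. In \cite{MO2} the same authors
prove \eqref{MO} for three-term equations of rank one, where $S$ is only defined near the origin. In the equations
treated in these two papers, the singularities of $B$ are simple poles on a single $q$-spiral.

In Section \ref{S:Laplace} we assume nothing about the singularities of $B$, and nothing about $S$. We only keep the
growth condition in a sector that defines $q$-Borel summability. Theorem \ref{thmGeneral} gives both differences as
convergent series in the values $\Delta(z\expe^{2\pi\iunit j})$, with universal coefficients. Theorem \ref{thmClosed}
shows that \eqref{MO} holds precisely when $S$ is one-valued, and gives closed forms when several Gaussians and
logarithms are switched on. Theorem \ref{thmSize} recovers $\hat w$, up to a convergent series, from the difference
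$\LqK\theta B-\LqK EB$, and so determines the exact size of that difference. The notation and three lemmas are in
Section \ref{S:Special}, and the divergent ${}_r\phi_s$ series serve as an illustration in Section \ref{S:Application}.

When the Newton polygon of an equation has several positive slopes, one Borel--Laplace transform is no longer enough.
Comparing resummations in this situation is named as a goal in the introduction of \cite{DVZ}. The Gaussian
resummation becomes the multisum of Marotte and Zhang \cite{MZ}, and there is a canonical discrete resummation, due
to Sauloy \cite{SauStokes} and Ramis, Sauloy and Zhang \cite{RSZ}. We compare them in Section \ref{S:systems}, for
systems of any order, with any number of slopes, and with logarithmic solutions allowed. The structure of \eqref{MO}
survives, but the dependence on the Stokes multipliers is now polynomial. The periodic functions are multiple series
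of Appell--Lerch type in the modular transform of $q$. The pairing of a $q$-difference equation with a modular partner
is also the theme of Garoufalidis and Wheeler \cite{GW}.

Our tool is a characterisation of the multisum by its growth as $\arg z\to\pm\infty$. For a single level, uniqueness
under a condition of this kind goes back to Zhang \cite{Z99}. Dreyfus and Zhang \cite{DZ} conjectured that Gaussian
multisummation is a ring morphism, and proved the product rule for two series that satisfy equations with the single
slope 1. In Section \ref{S:products} we obtain it for all formal solutions of linear $q$-difference equations.

For several slopes there are also the iterated discrete transforms of Dreyfus \cite{Dre}. We do not compare those,
and we do not consider series with several levels that satisfy no linear equation. The proofs of the theorems are
collected in the Appendix.

\section{$q$-Special Functions and Growth Classes}\label{S:Special}
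Functions are defined on the Riemann surface of the logarithm, and $\phi=\arg z$ throughout. The letter $C$ in an
estimate is a constant that may change from line to line. We write $\qpr{a}{q}{\infty}=\prod_{n\ge0}(1-aq^n)$, with
the usual convention for several arguments, and
\begin{equation}
 \qhat=\expe^{2\pi^2/\ln q},\qquad \tilde z=\expe^{2\pi\iunit\ln z/\ln q},\qquad (Mf)(z)=f(z\expe^{2\pi\iunit}).
\end{equation}
The function $\tilde z$ is $q$-periodic, $|\tilde z|=\expe^{2\pi\phi/h}$ and $M\tilde z=\qhat^{-2}\tilde z$.
Directly from the definition of $\Eq\tau$ we have, for $\nu\in\mathbb C$ and $m\in\mathbb Z$,
\begin{gather}
 \Eq{q^\nu\tau}=\tau^\nu q^{\binom\nu2}\Eq\tau,\qquad
 \Eq{\tau\expe^{2\pi\iunit m}}=(-1)^m\qhat^{-m^2}\tilde\tau^m\Eq\tau,\label{Eshift}\\
 \Eq{q/\tau}=\Eq\tau,\qquad |\Eq z|=\Eq{|z|}\expe^{\phi^2/(2h)},\label{Eabs}
\end{gather}
and $\LqK E$ sends $t^\nu$ to $q^{-\binom\nu2}z^\nu$. Jacobi's imaginary transformation reads
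\begin{equation}\label{Pq}
 \Pq\tau:=hC_q\Eq\tau\Thetaq\tau=\vartheta(\tilde\tau),\qquad
 \vartheta(u)=\sum_{n=-\infty}^\infty(-1)^n\qhat^{n^2}u^n.
\end{equation}
Here $\vartheta(u)=\vartheta(1/u)=-\qhat u\,\vartheta(\qhat^2u)$. The zeros of $\vartheta$ are simple, and are the odd
powers of $\qhat$. In the annulus $\qhat<|u|<\qhat^{-1}$ we have the classical expansion (see \cite[\S2]{MO1})
\begin{equation}\label{gamma}
 \frac1{\vartheta(u)}=\sum_{m=-\infty}^\infty(-1)^m\qhat^{-m^2}\gamma_mu^m,\qquad
 \gamma_m=\frac1{\qpr{\qhat^2}{\qhat^2}{\infty}^3}\sum_{l\ge|m|}(-1)^l\qhat^{l(l+1)}.
\end{equation}
The periodic functions in \eqref{MO} are
\begin{equation}\label{Pcd}
\begin{split}
 P_q^{(c)}(z)&=\frac{-2\pi}{\ln q}\sum_{n=1}^\infty(-1)^n\qhat^{n^2}
 \frac{\sin\left(2\pi n\ln z/\ln q\right)}{\sinh(n\ln\qhat)},\\
 P_q^{(d)}(z;\lambda)&=\frac{\lambda\dPq\lambda}{\Pq\lambda}-\frac{\lambda\dPq{\lambda/z}}{z\Pq{\lambda/z}}.
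\end{split}
\end{equation}
They will enter through the Appell--Lerch sum
\begin{equation}\label{X}
 X(u,w)=\frac1{\vartheta(u/w)}\sum_{n=-\infty}^\infty\frac{(-1)^n\qhat^{n^2}(u/w)^n}{1-u\qhat^{2n-1}}.
\end{equation}

\begin{lemma}\label{lemAL}
We have $\displaystyle-2\pi\iunit C_q\Eq{z\expe^{\pi\iunit}}X(\tilde\lambda,\tilde z)
=\frac{P_q^{(c)}(z)-P_q^{(d)}(z;\lambda)}{\Thetaq{-z}}$.
\end{lemma}
\begin{proof}
Let $\ell(u)=u\vartheta'(u)/\vartheta(u)$ and fix $w\notin\qhat^{2\mathbb Z}$. The function
\[
 H(u)=\vartheta(\qhat/w)X(u,w)+\ell(u)-\ell(u/w)
\]
is invariant under $u\mapsto\qhat^2u$. Modulo $\qhat^{2\mathbb Z}$, its only possible poles are simple poles at
$u=\qhat$ and $u=\qhat w$. Put $u=\qhat\expe^x$. Since $\expe^{x/2}\vartheta(\qhat\expe^x)$ is odd, we have
$\ell(u)=\frac1x-\frac12+\bigO(x)$. Separating the term $n=0$ in \eqref{X},
\[
 \vartheta(\qhat/w)X(u,w)=-\frac1x+\frac12+\ell(\qhat/w)+\Sigma+\bigO(x),\qquad
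 \Sigma=\sum_{n\ne0}\frac{(-1)^n\qhat^{n^2+n}w^{-n}}{1-\qhat^{2n}}.
\]
Thus $H$ is an elliptic function with at most one simple pole, and hence is the constant $\Sigma$. Take
$u=\tilde\lambda$, $w=\tilde z$ and multiply by $2\pi\iunit/\ln q$. Then $\Sigma$ becomes $P_q^{(c)}(z)$ and
$\ell(u)-\ell(u/w)$ becomes $P_q^{(d)}(z;\lambda)$. Finally,
$\vartheta(\qhat/\tilde z)=hC_q\Eq{z\expe^{\pi\iunit}}\Thetaq{-z}$ by \eqref{Pq}.
\end{proof}

For $k>0$, let $\cB_k$ be the class of functions $B$ that are analytic in some sector $|\arg t|\le\delta$, $t\ne0$,
with $\delta>0$, and satisfy there
\begin{equation}\label{Bk}
 |B(t)|\le C|t|^{-N}\exp\left(\frac{k\ln^2(1+L|t|)}{2h}\right)
\end{equation}
for some positive $C,N,L$. The usual definition of $q$-Borel summability of $\hat w$ along the positive real axis is
that its Borel transform continues to a member of $\cB_1$. Let $\cG_k$ be the class of functions $f$ that are analytic
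for $0<|z|<r$ and all $\phi$, and satisfy there
\begin{equation}\label{Gk}
 |f(z)|\le C|z|^{-N}\exp\left(\frac{k\phi^2}{2h}-\varepsilon|\phi|\right)
\end{equation}
for some positive $C,N,r,\varepsilon$. We let $\cG_0$ be the field of convergent Laurent series with finite principal
part. These classes are invariant under $z\mapsto qz$, they increase with $k$, and
\begin{equation}\label{Gmult}
 \cG_k\,\cG_l\subset\cG_{k+l},\qquad k,l\ge0.
\end{equation}

\begin{lemma}\label{lemG}
If $B\in\cB_k$, then $\mathcal L_{q^{1/k},E}B\in\cG_k$.
\end{lemma}
\begin{proof}
By a change of $q$ we may take $k=1$. Let $b(|t|)$ be the right-hand side of \eqref{Bk}. We rotate the path to
$\arg t=\pm\delta$, with the sign of $\phi$. By \eqref{Eabs},
\[
 |(\LqK EB)(z)|\le\expe^{(|\phi|-\delta)^2/(2h)}\,C_q\int_0^\infty b(t)\Eq{t/|z|}\frac{\intd t}t.
\]
The integral over $t<1$ is $\bigO(|z|^{-N})$. The integral over $t>1$ converges for small $|z|$, and decreases as
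$|z|$ decreases.
\end{proof}

Write $(\sigma v)(z)=v(qz)$. For $\xi\ne0$, let $\cN_\xi$ be the space of functions that are analytic on the whole
Riemann surface and are annihilated by a power of $\sigma-\xi$.

\begin{lemma}\label{lemN}
Let $v\in\cN_\xi$.

{\rm(i)} If $v$ is one-valued and $\xi\notin q^{\mathbb Z}$, then $v=0$.

{\rm(ii)} Let $\nu\ge0$, $\varepsilon>0$, and suppose that
$|v(z)|\le C\expe^{-\varepsilon|\phi|}\max(1,\expe^{\nu\phi})$ for all $\phi$, locally uniformly for $|z|$ in an
interval $(0,r)$. Then $v$ is a finite linear combination of functions $z^\alpha\ln^pz$ with $q^\alpha=\xi$ and
$-\nu<\Im\alpha<0$. In particular, $v=0$ when $\nu=0$.
\end{lemma}
\begin{proof}
In (i), the Laurent coefficients satisfy $(q^n-\xi)^Pv_n=0$ for some $P$. For (ii), suppose that
$(\sigma-\xi)^{P+1}v=0$ and put $v^*=(\sigma-\xi)^Pv$. This function obeys the same bound as $v$, and it is a power of
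$z$ times a $q$-periodic function. Hence $v^*=\sum c_\alpha z^\alpha$, summed over the solutions of $q^\alpha=\xi$.
The coefficient $c_\alpha$ is the mean of $z^{-\alpha}v^*(z)$ over one period of $\ln|z|$, for any fixed $\phi$.
Therefore
\[
 |c_\alpha|\le C\expe^{\phi\Im\alpha-\varepsilon|\phi|}\max(1,\expe^{\nu\phi}).
\]
Letting $\phi\to\pm\infty$, we find that $c_\alpha=0$ unless $-\nu<\Im\alpha<0$. The function
$v-v^*\ln^Pz/(P!\,(\xi\ln q)^P)$ is annihilated by $(\sigma-\xi)^P$, and obeys the bound with a smaller
$\varepsilon$. Induction on $P$ completes the proof.
\end{proof}

\section{$q$-Laplace Transforms}\label{S:Laplace}
In this section $\lambda>0$ and $|z|$ is small. We take $|\arg z|<\pi$ in formulas that contain $\LqK\theta$, and
$z\notin-\lambda q^{\mathbb Z}$ in formulas that contain $\LqK\lambda$. We introduce the weights
\begin{equation}\label{omega}
 \omega_m^\theta=\gamma_m,\qquad
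 \omega_m^\lambda=\frac{(-1)^m\qhat^{m^2}(\tilde\lambda/\tilde z)^m}{\Pq{\lambda/z}},\qquad m\in\mathbb Z,
\end{equation}
and, for $e=\theta,\lambda$, their tails
\begin{equation}\label{tails}
 T_j^e=\sum_{m>j}\omega^e_m\quad(j\ge0),\qquad T_j^e=-\sum_{m\le j}\omega^e_m\quad(j<0).
\end{equation}
All of these are $q$-periodic in $z$ and independent of $B$.

\begin{theorem}\label{thmGeneral}
Let $B\in\cB_1$, and define $\Delta$ by \eqref{Delta}. For $e=\theta,\lambda$ we have
\begin{align}
 (\LqK eB)(z)&=\sum_{m=-\infty}^\infty\omega_m^e\,(\LqK EB)(z\expe^{2\pi\iunit m}),\label{average}\\
 (\LqK eB)(z)-(\LqK EB)(z)&=\sum_{j=-\infty}^\infty T_j^e\,\Delta(z\expe^{2\pi\iunit j}),\label{difference}
\end{align}
and both series converge absolutely.
\end{theorem}

For $e=\theta$ the coefficients are the constants
\begin{equation}
 T_j^\theta=-T_{-1-j}^\theta=\frac1{\qpr{\qhat^2}{\qhat^2}{\infty}^3}\sum_{l>j}(-1)^l(l-j)\qhat^{l(l+1)},\qquad j\ge0.
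\end{equation}
Outside its sector, $B$ may have branch points, essential singularities or natural boundaries. It need not even be
analytic at $t=0$.

In general every sheet of $\Delta$ contributes to \eqref{difference}. When the sheets are simply related, the series
can be summed.

\begin{theorem}\label{thmClosed}
Let $B\in\cB_1$.

{\rm(i)} With $S$ defined by \eqref{Delta}, the pair of formulas \eqref{MO} holds if and only if $S$ is one-valued
near $z=0$.

{\rm(ii)} Suppose that $\Delta$ is a finite sum
\begin{equation}\label{DeltaSum}
 \Delta(z)=-2\pi\iunit C_q\sum_lS_l(z)\left.\frac{\partial^{p_l}}{\partial\eta^{p_l}}
 \Eq{\eta z\expe^{\pi\iunit}}\right|_{\eta=\eta_l},\qquad |\arg\eta_l|<\pi,
\end{equation}
in which the $S_l$ are one-valued and analytic in a punctured disc. Then
\begin{align}
 (\LqK\theta B)(z)-(\LqK EB)(z)&=\sum_lS_l(z)\left.\frac{\partial^{p_l}}{\partial\eta^{p_l}}
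 \frac{P_q^{(c)}(\eta z)}{\Thetaq{-\eta z}}\right|_{\eta=\eta_l},\label{closed1}\\
 (\LqK\theta B)(z)-(\LqK\lambda B)(z)&=\sum_lS_l(z)\left.\frac{\partial^{p_l}}{\partial\eta^{p_l}}
 \frac{P_q^{(d)}(\eta z;\eta\lambda)}{\Thetaq{-\eta z}}\right|_{\eta=\eta_l}.\label{closed2}
\end{align}
\end{theorem}

These closed forms extend to other $z$ and $\lambda$ by analytic continuation. Part (i) contains the difference
formulas of \cite{MO1} and \cite{MO2}, and shows that $S$ need not be entire or obey any growth condition. The basic
example is the $q$-Euler series:
\begin{equation}\label{Euler}
 B(t)=\frac1{1+\eta t/q},\qquad \Delta(z)=-2\pi\iunit C_q\Eq{\eta z\expe^{\pi\iunit}},\qquad|\arg\eta|<\pi.
\end{equation}
Indeed, $\Delta$ is the difference of the Gaussian integrals along $\arg t=-2\pi$ and $\arg t=0$, and these rays
enclose the single pole $t=q\expe^{-\pi\iunit}/\eta$.

The next result shows that the difference of the two continuous transforms retains all of the divergence of $\hat w$.
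We put
\begin{equation}
 \beta_q=\sum_{l=1}^\infty\frac{\pi^2}{\sinh^2(l\ln\qhat)}.
\end{equation}

\begin{theorem}\label{thmSize}
Let $B(t)=\sum_{n\ge0}a_nt^n$ have radius of convergence $\rho\in(0,\infty]$ and continue to a member of $\cB_1$.
Let $D=\LqK\theta B-\LqK EB$. For every sufficiently small $r>0$,
\begin{equation}\label{late}
 a_nq^{-\binom n2}=\frac1{\beta_q}\int_0^rD(z)\frac{\ln z}{z^{n+1}}\,\intd z+\bigO(r^{-n}),\qquad n\to\infty.
\end{equation}
The estimate $D(z)=\bigO(\Eq{T/z})$, as $z\to0+$, is true for every $T\in(0,\rho)$ and false for every $T>\rho$.
Moreover, $D$ vanishes identically if and only if $\sum a_nq^{-\binom n2}z^n$ has a positive radius of convergence.
\end{theorem}

For example, when $B(t)=\expe^{-t}$ the two resummations are distinct, although their difference is smaller than
$\Eq{T/z}$ for every $T$.

\section{Application: the divergent basic hypergeometric functions}\label{S:Application}
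Let $k=r-s-1\ge1$ and $p=q^k$, and take $|a_i|<1$ and $b_j\notin\{1,q^{-1},q^{-2},\ldots\}$. Then
\begin{equation}
 {}_r\phi_s\left(\genfrac{}{}{0pt}{}{a_1,\ldots,a_r}{b_1,\ldots,b_s};q;(-1)^{k-1}z\right)
 =\sum_{n=0}^\infty G(q^n)p^{-\binom n2}(-z)^n,
\end{equation}
in which
\begin{equation}
 G(x)=\frac{\qpr{a_1,\ldots,a_r,b_1x,\ldots,b_sx,qx}{q}{\infty}}{\qpr{a_1x,\ldots,a_rx,b_1,\ldots,b_s,q}{q}{\infty}}
 =\sum_{m=0}^\infty g_mx^m
\end{equation}
is analytic for $|x|\le1$. The $p$-Borel transform is $B(t)=\sum_mg_m/(1+q^mt)$. We apply \eqref{Euler}, with base
$p$ and $\eta=pq^m$, to each term, and use \eqref{Eshift} to collect the terms with the same $m$ modulo $k$.
This gives
\begin{equation}
 \Delta(z)=-2\pi\iunit C_p\sum_{j=0}^{k-1}S_j(z)\,{\rm E}_p\left(pq^jz\expe^{\pi\iunit}\right),\qquad
 S_j(z)=\sum_{n=0}^\infty g_{j+kn}\,p^{\binom n2}\left(-pq^jz\right)^n.
\end{equation}
Hence, by Theorem \ref{thmClosed},
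\begin{equation}
\begin{split}
 (\mathcal L_{p,\theta}B)(z)-(\mathcal L_{p,E}B)(z)&=\sum_{j=0}^{k-1}\frac{S_j(z)}{\theta_p(-pq^jz)}P_p^{(c)}(q^jz),\\
 (\mathcal L_{p,\theta}B)(z)-(\mathcal L_{p,\lambda}B)(z)&=\sum_{j=0}^{k-1}\frac{S_j(z)}{\theta_p(-pq^jz)}
 P_p^{(d)}(q^jz;q^j\lambda).
\end{split}
\end{equation}
For $k=1$, which includes the ${}_2\phi_0$ series of \cite{MO1}, each sum has a single term.

\section{Connection Relations and Differences for Linear Systems}\label{S:systems}
We consider systems
\begin{equation}\label{system}
 Y(qz)=A(z)Y(z),\qquad A(z)=z^\mu J+U(z).
\end{equation}
Here $\mu$ is a diagonal matrix of integers $\mu_i$, the slopes, and $J$ is a constant invertible matrix that commutes
with $\mu$. The entries of $U$ are in $\cG_0$, and $U_{ij}=0$ unless $k_{ij}:=\mu_i-\mu_j>0$. By the slope filtration
theorem, every invertible system over $\cG_0$ with integer slopes is brought to this form by a gauge transformation
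over $\cG_0$; see \cite{SauFilt,RSZ}. In general the slopes are rational. Iterating the system $m$ times replaces $q$
by $q^m$ and multiplies the slopes by $m$. Thus \eqref{system} covers every linear system, once $q$ is replaced by a
suitable power. The discrete resummation below then refers to that power.

We call a matrix $F$ unipotent if $F_{ij}=\delta_{ij}$ whenever $k_{ij}\le0$. The diagonal part of \eqref{system} has
the solution $Y_0(z)=\Eq z^\mu J^{\ln z/\ln q}$, and $FY_0$ solves \eqref{system} if and only if
\begin{equation}\label{Feq}
 F(qz)z^\mu J=A(z)F(z).
\end{equation}
Let $W$ be the block of a unipotent $F$ with rows of slope $\mu'$ and columns of slope $\mu''$, where
$k=\mu'-\mu''>0$. Let $J'$ and $J''$ be the corresponding diagonal blocks of $J$. For this block, \eqref{Feq} reads
\begin{equation}\label{block}
 W(qz)-z^k\cA W(z)=g(z),\qquad \cA W=J'W(J'')^{-1}.
\end{equation}
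The entries of $g$ are linear combinations, over $\cG_0$, of $1$ and of entries of blocks with smaller $k$. It follows
that \eqref{Feq} has exactly one unipotent solution $\hat F$ in formal Laurent series.

For the resummation along the positive real axis we assume that
\begin{equation}\label{H}
 \text{none of the operators $\cA$ has a positive eigenvalue.}
\end{equation}
This only fixes a direction. The rotation $z\mapsto z\expe^{\iunit d}$ multiplies $\cA$ by $\expe^{\iunit kd}$, and so
achieves \eqref{H} for all but finitely many $d$ modulo $2\pi$.

The discrete resummation $F_\lambda$, $\lambda>0$, of \cite{SauStokes,RSZ} is the unique unipotent solution of
\eqref{Feq} for which all $\Thetaq{z/\lambda}^{k_{ij}}F_{ij}(z)$ are one-valued and analytic in a punctured disc.
It exists and is unique because \eqref{block} determines the $n$th Laurent coefficient of $\Thetaq{z/\lambda}^kW(z)$
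through the operator $q^n-\lambda^k\cA$, whose inverse is bounded in $n$. In accordance with \eqref{mean}, we define
\begin{equation}\label{Ftheta}
 F_\theta(z)=\frac1h\int_q^1F_\lambda(z)\frac{\intd\lambda}\lambda,\qquad|\arg z|<\pi.
\end{equation}

The Gaussian multisum of $\hat f=\sum f_nz^n$, with levels $0<k_1<\cdots<k_r$, is
\begin{equation}\label{multisum}
 \cS^0\hat f=\mathcal L_{q^{1/\kappa_r},E}\cdots\mathcal L_{q^{1/\kappa_1},E}
 \Bigl(\sum_nf_nq^{\binom n2/k_1}t^n\Bigr),\qquad \frac1{\kappa_l}=\frac1{k_l}-\frac1{k_{l+1}},\quad\kappa_r=k_r.
\end{equation}
It exists if the inner series converges near $t=0$ and the function to which the $l$th transform is applied continues
to a member of $\cB_{\kappa_l}$. The sum $\cS^d\hat f$ is defined in the same way along the ray $\arg t=d$. We use the
following results of Marotte and Zhang \cite{MZ}. They work with scalar equations and $q>1$, and the translation is by
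a cyclic vector and $q\mapsto1/q$.
\begin{itemize}
\item[(MZ1)] The entries of a formal Laurent series solution of a system \eqref{system} have multisums whose levels
are the positive $\mu_i$, for all $d$ outside an exceptional set that is finite modulo $2\pi$.
\item[(MZ2)] The multisum is unchanged when further levels are inserted. The map $\cS^d$ fixes $\cG_0$, is linear over
$\cG_0$, and commutes with $z\mapsto qz$.
\end{itemize}

\begin{theorem}\label{thmFE}
{\rm(i)} Equation \eqref{Feq} has at most one unipotent solution with $F_{ij}\in\cG_{k_{ij}}$ for all $k_{ij}>0$,
whether or not \eqref{H} holds.

{\rm(ii)} If \eqref{H} holds, there is such a solution $F_E$. It equals $\cS^d\hat F$ for all non-exceptional $d$
near $0$.

{\rm(iii)} Assume \eqref{H}, and let $J$ be in Jordan form with diagonal entries $\xi_i$. Then
$F_E(z\expe^{2\pi\iunit})=F_E(z)V(z)$, where $V$ is unipotent and, for $k_{ij}>0$,
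\begin{equation}\label{Stokes}
 V_{ij}(z)=\Eq z^{k_{ij}}\sum_{\alpha\in\Lambda_{ij}}K_{ij}^\alpha(\ln z)\,z^\alpha.
\end{equation}
Here $\Lambda_{ij}$ consists of the $k_{ij}$ solutions of $q^\alpha=\xi_i/\xi_j$ with $-2\pi k_{ij}/h<\Im\alpha<0$.
The Stokes multipliers $K_{ij}^\alpha$ are polynomials, and they are constants when $J$ is diagonal.
\end{theorem}

If there are only two slopes, and they differ by 1, then $F_E$, $F_\theta$ and $F_\lambda$ are given by the three
transforms \eqref{transforms}. Indeed, the Borel transform of the formal solution of \eqref{block} is given by
$B(qt)=(1-t\cA)^{-1}B_g(t)$, where $B_g$ is the Borel transform of $g$. Its entries are in $\cB_1$, and $\LqK EB$ and
$\LqK\lambda B$ are solutions with the properties that characterise $F_E$ and $F_\lambda$.

We now define the universal periodic functions. Write $\vartheta(u)^k=\sum_nc_{k,n}u^n$. For positive integers
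$\mathbf k=(k_1,\ldots,k_m)$ and complex numbers $\boldsymbol\alpha=(\alpha_1,\ldots,\alpha_m)$, let
\begin{equation}\label{Pi}
\begin{gathered}
 \Pi^\lambda(\mathbf k,\boldsymbol\alpha;z)=\frac1{\Pq{z/\lambda}^{k_1+\cdots+k_m}}\sum_{\mathbf n\in\mathbb Z^m}
 \frac{x_2\cdots x_m}{(1-x_1)\cdots(1-x_m)}\prod_{l=1}^mc_{k_l,n_l}\bigl(\tilde z/\tilde\lambda\bigr)^{n_l},\\
 x_l=\prod_{s=l}^m\expe^{2\pi\iunit\alpha_s}\tilde\lambda^{k_s}\qhat^{-2n_s},\qquad
 \Pi^\theta(\mathbf k,\boldsymbol\alpha;z)=\frac1h\int_q^1\Pi^\lambda(\mathbf k,\boldsymbol\alpha;z)
 \frac{\intd\lambda}\lambda.
\end{gathered}
\end{equation}
We require that none of the numbers $q^{\alpha_l+\cdots+\alpha_m}$ is positive. Then the $|x_l|$ are bounded away
from 1, so the fraction in the sum is bounded. The series therefore converges absolutely, uniformly in $\lambda>0$,
and locally uniformly in $z$ and $\boldsymbol\alpha$.

\begin{theorem}\label{thmSystems}
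In the setting of Theorem \ref{thmFE}{\rm(iii)} we have $F_e=F_ER^e$ for $e=\theta,\lambda$, where $R^e$ is unipotent
and, for $k_{ij}>0$,
\begin{equation}\label{R}
 R^e_{ij}(z)=\Eq z^{k_{ij}}\sum\ \prod_{l=1}^mK^{\alpha_l}_{i_{l-1}i_l}\Bigl(\frac\partial{\partial\alpha_l}\Bigr)
 \Bigl[z^{\alpha_1+\cdots+\alpha_m}\,\Pi^e(\mathbf k,\boldsymbol\alpha;z)\Bigr].
\end{equation}
The sum is finite. It runs over all chains $i=i_0,i_1,\ldots,i_m=j$ with $k_l:=\mu_{i_{l-1}}-\mu_{i_l}>0$, and over
all $\alpha_l\in\Lambda_{i_{l-1}i_l}$. The derivatives act on the bracket only, and are absent when $J$ is diagonal.
\end{theorem}

In \eqref{R} we have $q^{\alpha_l+\cdots+\alpha_m}=\xi_{i_{l-1}}/\xi_j$, so that \eqref{H} ensures that every term is
defined. The difference $F_e-F_E=F_E(R^e-I)$ is thus a sum of $q$-exponentially small terms, each carrying a product
of Stokes multipliers and a $q$-periodic function that does not depend on $U$. For $m=k_1=1$, replacing $n_1$ by
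$-n_1$ shows that
\begin{equation}
 \Pi^\lambda(1,\alpha;z)=X\bigl(\qhat\expe^{2\pi\iunit\alpha}\tilde\lambda,\qhat\expe^{2\pi\iunit\alpha}\tilde z\bigr).
\end{equation}
By Lemma \ref{lemAL}, this is the case that produces $P_q^{(c)}$ and $P_q^{(d)}$. It is the only case that occurs for
the equations of \cite{MO2}.

\section{Other Properties: Products}\label{S:products}
The question of a best resummation is raised in \cite{MO1}. Sauloy \cite{SauStokes} deduced from the uniqueness of
$F_\lambda$ that the discrete resummation is compatible with tensor products. With Theorem \ref{thmFE}(i) and
\eqref{Gmult}, the same reasoning becomes available for the Gaussian resummation, which in addition has no poles near
the origin on any sheet.

\begin{theorem}\label{thmProduct}
Let $\hat f$ and $\hat g$ be formal power series, each satisfying a linear $q$-difference equation with convergent
coefficients. Then
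\begin{equation}\label{product}
 \cS^d(\hat f\hat g)=\cS^d(\hat f)\,\cS^d(\hat g)
\end{equation}
in every direction $d$ in which the three multisums exist. This excludes only finitely many $d$ modulo $2\pi$.
\end{theorem}

\appendix
\section{Proofs}

\begin{proof}[Proof for Theorem \ref{thmGeneral}]
Fix $z$ and write $f_m=(\LqK EB)(z\expe^{2\pi\iunit m})$. By \eqref{Pq} and the periodicity of $\mathcal P_q$,
\begin{equation}\label{Zak}
 \Pq{\lambda/z}(\LqK\lambda B)(z)=hC_q\sum_{n=-\infty}^\infty B(q^n\lambda)\Eq{q^n\lambda/z}.
\end{equation}
For small $|z|$ the sum converges locally uniformly in $\lambda>0$, and defines a continuous $q$-periodic function of
$\lambda$. We apply Poisson summation. The Fourier coefficient of $\tilde\lambda^m$ is
\[
 C_q\int_0^\infty B(t)\Eq{t/z}\tilde t^{\,-m}\frac{\intd t}t=(-1)^m\qhat^{m^2}\tilde z^{-m}f_m,
\]
by the second identity in \eqref{Eshift}. Put
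\[
 w_m=\qhat^{m^2}|\tilde z|^{-m}=\exp\left(\frac{\phi^2-(\phi+2\pi m)^2}{2h}\right).
\]
Lemma \ref{lemG} gives $w_m|f_m|=\bigO(\expe^{-2\pi\varepsilon|m|})$. Hence the Fourier series converges absolutely
and represents \eqref{Zak}. This is \eqref{average} for $e=\lambda$.

By \eqref{Pq} we have $\sum_m\omega_m^\lambda=1$. With $\Delta_j=f_{j+1}-f_j=\Delta(z\expe^{2\pi\iunit j})$, it
follows that
\begin{equation}\label{double}
 (\LqK\lambda B)(z)-f_0=\sum_m\omega_m^\lambda(f_m-f_0)
 =\Bigl(\sum_{m>j\ge0}-\sum_{m\le j<0}\Bigr)\omega^\lambda_m\Delta_j.
\end{equation}
Since $w_m$ is a Gaussian in $m$, the tails $\sum_{m>j}w_m$ for $j\ge0$, and $\sum_{m\le j}w_m$ for $j<0$, are
$\bigO(\min(w_j,w_{j+1}))$. The double series is therefore dominated by $C\sum_j(w_j|f_j|+w_{j+1}|f_{j+1}|)$, which is
finite. Summing first over $m$ gives \eqref{difference} for $e=\lambda$.

If $|\arg z|<\pi$, then $\tilde\lambda/\tilde z$ runs once round a circle in the annulus $\qhat<|u|<\qhat^{-1}$ as
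$\lambda$ runs from $q$ to 1. All the estimates above are then uniform in $\lambda$. By \eqref{gamma}, the mean of
$\omega_m^\lambda$ is $\gamma_{-m}=\gamma_m$. The case $e=\theta$ now follows from \eqref{mean}.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thmClosed}]
We start with (ii), and evaluate the double series in \eqref{double} for the function
$\Delta(z)=-2\pi\iunit C_q\Eq{\eta z\expe^{\pi\iunit}}$, $|\arg\eta|<\pi$. Put $u=\tilde\eta\tilde\lambda$ and
$w=\tilde\eta\tilde z$, so that $\qhat<|u|<\qhat^{-1}$. By \eqref{Eshift},
$\Delta_j=(-1)^j\qhat^{-j^2-j}w^j\Delta(z)$. With $m=j+n$, the double series becomes
\[
 \frac{\Delta(z)}{\vartheta(u/w)}\Bigl(\sum_{n\ge1,\,j\ge0}-\sum_{n\le0,\,j<0}\Bigr)
 (-1)^n\qhat^{n^2}(u/w)^n\left(u\qhat^{2n-1}\right)^j=\Delta(z)X(u,w).
\]
By Lemma \ref{lemAL}, this equals
\begin{equation}\label{oneterm}
 \frac{P_q^{(c)}(\eta z)-P_q^{(d)}(\eta z;\eta\lambda)}{\Thetaq{-\eta z}}.
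\end{equation}
The convergence is absolute and locally uniform in $\eta$, so we may differentiate with respect to $\eta$. A
one-valued factor $S_l(z)$ can be taken out of the series. Hence, under assumption \eqref{DeltaSum}, the difference
$\LqK\lambda B-\LqK EB$ is the right-hand side of \eqref{closed1} minus that of \eqref{closed2}.

With $\ell$ as in the proof of Lemma \ref{lemAL}, the function $P_q^{(d)}(\eta z;\eta\lambda)$ is a constant multiple
of $\ell(\tilde\eta\tilde\lambda)-\ell(\tilde\lambda/\tilde z)$. For $|\arg z|<\pi$, both arguments run round circles
in the annulus $\qhat<|u|<\qhat^{-1}$, in which $\ell$ is analytic. Thus the mean over $\lambda$ is zero. Now
\eqref{mean} gives \eqref{closed1}, and \eqref{closed2} follows by subtraction.

The sufficiency in (i) is a special case of (ii). For the necessity, let $g(z)$ be \eqref{oneterm} with $\eta=1$, and
let $\Delta^*(z)=-2\pi\iunit C_q\Eq{z\expe^{\pi\iunit}}$. For the example \eqref{Euler} with $\eta=1$ we have
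$\LqK\lambda B-\LqK EB=g$. Discrete transforms are one-valued, so $Mg-g=-\Delta^*$, and in particular $g\not\equiv0$.
If \eqref{MO} holds for some $B\in\cB_1$, then $\LqK\lambda B-\LqK EB=Sg$, on all sheets by analytic continuation.
Therefore
\[
 M(Sg)-Sg=-S\Delta^*=S(Mg-g).
\]
This says that $(MS-S)\,Mg=0$, and so $MS=S$.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thmSize}]
In this proof $t$ and $z$ are positive. We have $D(z)=\int_0^\infty B(t)Q(t/z)\,\intd t/t$, with
$Q=C_q{\rm E}_q\cdot(1/\mathcal P_q-1)$. Note that $|Q|\le C{\rm E}_q$. Formula \eqref{average} for $B(t)=t^s$ shows
that
\begin{equation}\label{MellinQ}
 \int_0^\infty Q(\tau)\tau^{s-1}\intd\tau=q^{-\binom s2}\psi(s),\qquad
 \psi(s)=\sum_m\gamma_m\expe^{2\pi\iunit ms}-1.
\end{equation}
By \eqref{gamma} and the triple product identity,
\[
 1+\psi(s)=\sum_{l=0}^\infty\frac{(-1)^l\qhat^{l(l+1)}}{\qpr{\qhat^2}{\qhat^2}{\infty}^3}
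 \frac{\sin((2l+1)\pi s)}{\sin\pi s}=\prod_{l=1}^\infty\left(1+\frac{\sin^2\pi s}{\sinh^2(l\ln\qhat)}\right).
\]
Hence $\psi(s)=\beta_q(s-n)^2+\bigO((s-n)^4)$ near each integer $n$. We fix any $r>0$ for which
$\int_0^\infty|B(t)|\Eq{t/r}\intd t/t$ is finite.

Let $0<T<\rho$. Since $\psi$ vanishes at the integers, $D$ is unchanged when we subtract $\sum_{m<n}a_mt^m$ from
$B(t)$. The remainder is at most $C(t/T)^n$ for $t\le T$, and at most $|B(t)|+C(t/T)^n$ for $t>T$, where
$C=\sum|a_m|T^m$. Thus
\[
 |D(z)|\le Cq^{-\binom n2}(z/T)^n+C\int_T^\infty|B(t)|\Eq{t/z}\frac{\intd t}t.
\]
By \eqref{Eshift}, the first term is $C\Eq{T/z}/\Eq{q^nT/z}$, and we choose $n$ with $q\le q^nT/z\le1$. In the second
term we use $\Eq{t/z}/\Eq{T/z}\le\Eq{t/r}/\Eq{T/r}$, which holds for $t\ge T$ and $z\le r$. This proves that
$D(z)=\bigO(\Eq{T/z})$. In particular, $I(s)=\int_0^rD(z)z^{-s-1}\intd z$ is an entire function.

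Now fix $n\ge0$ and put $t_n=rq^{-n}$. For $\Re s<0$, Fubini's theorem and \eqref{MellinQ} give
\begin{equation}\label{Is}
 I(s)=q^{-\binom s2}\psi(s)\int_0^{t_n}B(t)t^{-s-1}\intd t+I_n(s),
\end{equation}
in which
\[
 I_n(s)=\Bigl(\iint_{t>t_n,\,z<r}-\iint_{t<t_n,\,z>r}\Bigr)B(t)Q(t/z)z^{-s}\frac{\intd t}t\frac{\intd z}z.
\]
Write $z=r\expe^x$ and $t=t_n\expe^y$. Then
\[
 \Eq{t/z}|z^{-s}|=\Eq{t/r}r^{-\Re s}\exp\left(\frac{xy}h+\bigl(n+\tfrac12-\Re s\bigr)x-\frac{x^2}{2h}\right),
\]
and $xy\le0$ in both regions. It follows that $I_n$ is entire, and that $|I_n(s)|\le Cr^{-n}$ for $|s-n|\le1$, with
$C$ independent of $n$. By Cauchy's inequality, $I_n'(n)=\bigO(r^{-n})$. The integral in \eqref{Is} continues
meromorphically in $s$, with principal part $a_n/(n-s)$ at $s=n$. Differentiating \eqref{Is} at $s=n$ gives
$I'(n)=-\beta_qa_nq^{-\binom n2}+\bigO(r^{-n})$, which is \eqref{late}.

Suppose that $D(z)=\bigO(\Eq{T/z})$ for some $T>0$. The integral in \eqref{late} is then at most
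\[
 C\int_0^\infty\Eq{T/z}|\ln z|\,z^{-n-1}\intd z=\bigO\bigl(nT^{-n}q^{-\binom n2}\bigr),
\]
as the substitution $z=Tq^n\tau$ and \eqref{Eshift} show. Hence $a_n=\bigO(nT^{-n})$ and $T\le\rho$. If $D\equiv0$,
then \eqref{late} gives $a_nq^{-\binom n2}=\bigO(r^{-n})$. Conversely, if $\sum a_nq^{-\binom n2}z^n$ converges near
$z=0$, then $B$ is entire and both transforms may be computed term by term for small $z>0$, so that $D\equiv0$.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thmFE}]
(i) Suppose that there are two such solutions. Take a block with minimal $k$ in which they differ, and let $W$ be the
difference. By \eqref{block}, the function $v=W/{\rm E}_q^k$ satisfies $v(qz)=\cA v(z)$. This relation continues $v$
to the whole Riemann surface. In a Jordan basis for $\cA$, each component of $v$ lies in a space $\cN_\xi$. By
\eqref{Eabs} and \eqref{Gk}, $v=\bigO(\expe^{-\varepsilon|\phi|})$, locally uniformly for small $|z|$. Lemma
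\ref{lemN}(ii) with $\nu=0$ gives $v=0$, a contradiction.

(ii) By induction on $k$, it suffices to solve \eqref{block} in $\cG_k$ when the entries of $g$ are in $\cG_k$. With
$W={\rm E}_q^ku$ and $v(z)=g(z)/\Eq{qz}^k$, the equation is $u(qz)-\cA u(z)=v(z)$. We solve it by a Mellin--Barnes
integral of the kind used in N\"orlund's summation method,
\begin{equation}\label{MB}
 u(z)=\frac1{2\iunit}\int_{\frac12-\iunit\infty}^{\frac12+\iunit\infty}
 \frac{(-\cA)^{\tau-1}}{\sin\pi\tau}\,v(zq^{-\tau})\,\intd\tau,
\end{equation}
with the principal power of $-\cA$. Let $y=\Im\tau$. By \eqref{H}, the fraction is
$\bigO(\expe^{-\varepsilon'|y|})$ as $|y|\to\infty$, for some $\varepsilon'>0$. Furthermore,
\[
 |v(z)|\le C|z|^{-N}\Eq{q|z|}^{-k}\expe^{-\varepsilon|\phi|},
\]
and on the contour $zq^{-\tau}$ has modulus $|z|q^{-1/2}$ and argument $\phi+hy$. So $u$ is analytic for small $|z|$,
and \eqref{Eshift} and \eqref{Eabs} give
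\[
 |W(z)|\le C|z|^{-N-k/2}\expe^{k\phi^2/(2h)}\int_{-\infty}^\infty
 \expe^{-\varepsilon'|y|-\varepsilon|\phi+hy|}\intd y.
\]
The last integral decays exponentially in $|\phi|$, and hence the entries of $W$ are in $\cG_k$. The substitution
$\tau\mapsto\tau+1$ shows that $u(qz)$ is $\cA$ times the integral \eqref{MB} taken along $\Re\tau=-\frac12$. The
residue at $\tau=0$ then gives $u(qz)-\cA u(z)=v(z)$. This proves that $F_E$ exists.

Next we show that for any system \eqref{system}, with or without \eqref{H}, and for non-exceptional $d$,
\begin{equation}\label{MZgrowth}
 (\cS^d\hat F_{ij})(z\expe^{\iunit d})\in\cG_{k_{ij}},\qquad k_{ij}>0.
\end{equation}
The entries $\hat F_{ls}$ with $\mu_l\le\mu_i$ and $\mu_s=\mu_j$ satisfy a closed system of the form \eqref{system},
whose slopes are the numbers $\mu_l-\mu_j$. The largest of these is $k_{ij}$. By (MZ1), the last transform in the
multisum of $\hat F_{ij}$ has base $q^{1/k_{ij}}$, and \eqref{MZgrowth} follows from Lemma \ref{lemG}. By (MZ2), the
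matrix $\cS^d\hat F$ is a unipotent solution of \eqref{Feq}. Because of the term $-\varepsilon|\phi|$ in \eqref{Gk},
the entries of $F_E(z\expe^{\iunit d})$ are also in $\cG_{k_{ij}}$ when $|d|$ is small. Part (i), for the system with
matrix $A(z\expe^{\iunit d})$, gives $F_E=\cS^d\hat F$.

(iii) Both $F_E$ and $MF_E$ solve \eqref{Feq}. Hence the unipotent matrix $V=F_E^{-1}MF_E$ satisfies
\begin{equation}\label{aut}
 V(qz)z^\mu J=z^\mu JV(z).
\end{equation}
For $v={\rm E}_q^{-\mu}V{\rm E}_q^\mu$ this becomes $v(qz)=Jv(z)J^{-1}$, so that $v_{ij}\in\cN_{\xi_i/\xi_j}$. The
finite Neumann series and \eqref{Gmult} show that $(F_E^{-1})_{il}\in\cG_{k_{il}}$ for $k_{il}\ge0$. Therefore, for
$k_{ij}>0$ and locally uniformly for small $|z|$,
\[
 |V_{ij}(z)|\le C\sum_{l:\ \mu_i\ge\mu_l\ge\mu_j}
 \exp\left(\frac{k_{il}\phi^2+k_{lj}(\phi+2\pi)^2}{2h}-\varepsilon|\phi|\right).
\]
Division by $|\Eq z|^{k_{ij}}$ gives
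$|v_{ij}(z)|\le C\expe^{-\varepsilon|\phi|}\max(1,\expe^{2\pi k_{ij}\phi/h})$, and \eqref{Stokes} follows from Lemma
\ref{lemN}(ii). The solutions of $q^\alpha=\xi_i/\xi_j$ are spaced by $2\pi\iunit/h$, and by \eqref{H} none is real.
So $\Lambda_{ij}$ has $k_{ij}$ elements. If $J$ is diagonal, then $\sigma v_{ij}=(\xi_i/\xi_j)v_{ij}$, and there are
no logarithms.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thmSystems}]
Let $R=F_E^{-1}F_\lambda$, which is unipotent. Since $F_\lambda$ is one-valued, we have
$F_ER=(MF_E)(MR)=F_EV\,MR$. Thus, for $k_{ij}>0$,
\begin{equation}\label{Rrec}
 (1-M)R_{ij}=\sum_{l:\ \mu_i>\mu_l\ge\mu_j}V_{il}\,MR_{lj}.
\end{equation}
Let $R'$ be the unipotent matrix defined by the right-hand side of \eqref{R} with $e=\lambda$. We first show that it
also satisfies \eqref{Rrec}. Put
\[
 \chi_l=c_{k_l,n_l}\,z^{\alpha_l}\bigl(\tilde z/\tilde\lambda\bigr)^{n_l}
 \left(\frac{\Eq z}{\Pq{z/\lambda}}\right)^{k_l},
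\]
so that
\[
 \Omega:=\Eq z^{k_1+\cdots+k_m}z^{\alpha_1+\cdots+\alpha_m}\Pi^\lambda(\mathbf k,\boldsymbol\alpha;z)
 =\sum_{\mathbf n\in\mathbb Z^m}\frac{x_2\cdots x_m\,\chi_1\cdots\chi_m}{(1-x_1)\cdots(1-x_m)}.
\]
By \eqref{Eshift} and \eqref{Pq}, the operator $M$ multiplies $\Eq z/\Pq{z/\lambda}$ by $\tilde\lambda$. Hence it
multiplies $\chi_l\cdots\chi_m$ by $x_l$. Applying $1-M$ to $\Omega$ therefore cancels the denominator $1-x_1$. After
that, $n_1$ occurs only in $\chi_1$, and $\sum_{n_1}\chi_1=\Eq z^{k_1}z^{\alpha_1}$. We obtain
\begin{equation}\label{Omegarec}
 (1-M)\Omega=\Eq z^{k_1}z^{\alpha_1}\,M\Omega',
\end{equation}
where $\Omega'$ is the same function with $k_1$ and $\alpha_1$ omitted, and $\Omega'=1$ if $m=1$. We apply the
differential operators of \eqref{R} to \eqref{Omegarec}, use
$K(\partial/\partial\alpha_1)z^{\alpha_1}=K(\ln z)z^{\alpha_1}$, and sum over the chains, grouped according to $i_1$.
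By \eqref{Stokes}, the result is \eqref{Rrec} for $R'$.

Now write $\Theta=\Thetaq{z/\lambda}$, so that $\sigma\Theta=(\lambda/z)\Theta$. Fix $i,j$ with $k=k_{ij}>0$, and let
$\xi=\lambda^k\xi_i/\xi_j$. We claim that $\Theta^kR_{ij}$ and $\Theta^kR'_{ij}$ both belong to $\cN_\xi$. The matrix
\[
 v=\Theta^\mu R\Theta^{-\mu}=\left(\Theta^\mu F_E^{-1}\Theta^{-\mu}\right)\left(\Theta^\mu F_\lambda\Theta^{-\mu}\right)
\]
is analytic for small $|z|$. Since $R$ satisfies \eqref{aut}, we have
$v(qz)=(\lambda^\mu J)v(z)(\lambda^\mu J)^{-1}$, which proves the claim for $R$. By \eqref{Pq}, the function
$\Theta^k\Omega$ is analytic on the whole Riemann surface, and $\sigma$ multiplies it by
$\lambda^kq^{\alpha_1+\cdots+\alpha_m}$. Differentiating this relation with respect to the $\alpha_l$ proves the claim
for $R'$.

We conclude by induction on $k$. If $R$ and $R'$ agree in all entries with a smaller slope difference, then
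\eqref{Rrec} shows that $\Theta^k(R_{ij}-R'_{ij})$ is one-valued. By \eqref{H}, $\xi\notin q^{\mathbb Z}$, and Lemma
\ref{lemN}(i) gives $R_{ij}=R'_{ij}$. This proves the case $e=\lambda$. The matrix $F_E$ and the Stokes multipliers do
not depend on $\lambda$, so the case $e=\theta$ follows by taking the mean \eqref{Ftheta}.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thmProduct}]
Replacing $q$ by $q^m$ and each level $k_l$ by $mk_l$ leaves \eqref{multisum} unchanged. We may therefore assume that
all slopes are integers. Then $\hat f$ is a linear combination, over $\cG_0$, of the entries of a formal Laurent
series solution $\hat y$ of a system \eqref{system}. The vector $\hat F^{-1}\hat y$ solves $y(qz)=z^\mu Jy(z)$. Its
components with $\mu_i\ne0$ vanish, as one sees from the lowest power of $z$. The coefficient of $z^n$ in the others
vanishes unless $q^n$ is an eigenvalue of $J$. So this vector is a Laurent polynomial, and $\hat f$ is a linear
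combination over $\cG_0$ of the entries of $\hat F$. Similarly, $\hat g$ is a linear combination of the entries of the
matrix $\hat F'$ of a second system, with data $A',\mu',J'$.

The Kronecker product $A\otimes A'$ is again of the form \eqref{system}, with slopes $\mu_i+\mu'_{i'}$ and constant
matrix $J\otimes J'$. Its unipotent formal solution is $\hat F\otimes\hat F'$. Let $d$ be non-exceptional for the three
systems. After a rotation we may take $d=0$. By \eqref{MZgrowth} and \eqref{Gmult}, the matrices
\[
 \cS^0(\hat F\otimes\hat F')\qquad\text{and}\qquad(\cS^0\hat F)\otimes(\cS^0\hat F')
\]
are both unipotent solutions of \eqref{Feq} for the product system, with the growth required in Theorem
\ref{thmFE}(i). Hence they are equal. This is \eqref{product} for an entry of $\hat F$ and an entry of $\hat F'$, and
by linearity over $\cG_0$ it follows for $\hat f$ and $\hat g$.

Finally, let $d$ be any direction in which the three multisums in \eqref{product} exist. The classes $\cB_k$ are
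defined on sectors, so by Cauchy's theorem these sums do not change under a small change of $d$. Thus \eqref{product}
holds in the direction $d$ as well.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DVZ} L. Di Vizio and C. Zhang, \emph{On $q$-summation and confluence}, Ann. Inst. Fourier \textbf{59} (2009),
347--392.
\bibitem{Dre} T. Dreyfus, \emph{Building meromorphic solutions of $q$-difference equations using a Borel--Laplace
summation}, arXiv:1401.4564.
\bibitem{DZ} T. Dreyfus and C. Zhang, \emph{On the product of two generic $q$-Gevrey series}, arXiv:2302.11859.
\bibitem{GW} S. Garoufalidis and C. Wheeler, \emph{Modular $q$-holonomic modules}, arXiv:2203.17029.
\bibitem{MZ} F. Marotte and C. Zhang, \emph{Multisommabilit\'e des s\'eries enti\`eres solutions formelles d'une
\'equation aux $q$-diff\'erences lin\'eaire analytique}, Ann. Inst. Fourier \textbf{50} (2000), 1859--1890.
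\bibitem{MO1} D. Meikle and A. Olde Daalhuis, \emph{The $q$-Laplace transforms compared: the basic confluent
hypergeometric function ${}_2\phi_0$}, arXiv:2510.24485.
\bibitem{MO2} D. Meikle and A. Olde Daalhuis, \emph{Second-order linear $q$-difference equations}, arXiv:2611.12688.
\bibitem{Mordell} L. J. Mordell, \emph{The definite integral
$\int_{-\infty}^\infty\frac{e^{ax^2+bx}}{e^{cx}+d}dx$ and the analytic theory of numbers}, Acta Math. \textbf{61}
(1933), 323--360.
\bibitem{RSZ} J.-P. Ramis, J. Sauloy and C. Zhang, \emph{Local analytic classification of $q$-difference equations},
Ast\'erisque \textbf{355} (2013).
\bibitem{SauStokes} J. Sauloy, \emph{Algebraic construction of the Stokes sheaf for irregular linear $q$-difference
equations}, Ast\'erisque \textbf{296} (2004), 227--251.
\bibitem{SauFilt} J. Sauloy, \emph{La filtration canonique par les pentes d'un module aux $q$-diff\'erences et le
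gradu\'e associ\'e}, Ann. Inst. Fourier \textbf{54} (2004), 181--210.
\bibitem{Z99} C. Zhang, \emph{D\'eveloppements asymptotiques $q$-Gevrey et s\'eries $Gq$-sommables}, Ann. Inst. Fourier
\textbf{49} (1999), 227--261.
\bibitem{Z00} C. Zhang, \emph{Transformations de $q$-Borel--Laplace au moyen de la fonction th\^eta de Jacobi},
C. R. Acad. Sci. Paris S\'er. I \textbf{331} (2000), 31--34.
\bibitem{Z02} C. Zhang, \emph{Une sommation discr\`ete pour des \'equations aux $q$-diff\'erences lin\'eaires et \`a
coefficients analytiques: th\'eorie g\'en\'erale et exemples}, in: Differential Equations and the Stokes Phenomenon,
World Scientific, 2002, 309--329.
\bibitem{ZLZ} S. Zhou, Z. Luo and C. Zhang, \emph{On summability of formal solutions to a Cauchy problem and
generalization of Mordell's theorem}, C. R. Acad. Sci. Paris S\'er. I \textbf{348} (2010), 753--758.
\bibitem{Zwegers} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002.
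\end{thebibliography}

\end{document}
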